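\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint,geometry,hyperref,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\vep}{\varepsilon}
\newcommand{\CC}{\mathbb C}
\newcommand{\sC}{\mathcal C}
\newcommand{\sN}{\mathcal N}
\newcommand{\ddc}{dd^c}
\newcommand{\tV}{\widetilde V}
\newcommand{\tW}{\widetilde W}
\newcommand{\dist}{\operatorname{dist}}
\numberwithin{equation}{section}

\title[Negativity and uniruledness of destabilizing subvarieties]{Negativity and uniruledness of optimal destabilizing subvarieties for the J-equation and the dHYM equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a K\"ahler surface, the J-equation can only be obstructed by curves of negative self-intersection. We prove the corresponding statement in every dimension and codimension: the normal bundle of an optimal destabilizing subvariety has negative degree. The same holds at the semistable boundary of the supercritical deformed Hermitian--Yang--Mills equation. On Calabi--Yau and Fano manifolds these subvarieties are therefore uniruled, and both equations can be tested on uniruled subvarieties. On a Fano manifold they all lie in one proper algebraic subset, independent of the classes. The main tool is a subadjunction theorem for currents that satisfy a nonlinear cone condition.
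\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a compact connected K\"ahler manifold of dimension $n\ge2$, let $\chi$ be a K\"ahler form with class $\be$, and let $\al\in H^{1,1}(X,\mathbb R)$. We consider two equations for a K\"ahler form $\omega\in\al$. If $\lambda_1\ge\dots\ge\lambda_n$ are the eigenvalues of $\chi$ with respect to $\omega$, both have the form
\begin{equation}\label{eq:main}
Q_\chi(\omega):=\sum_{i=1}^n g(\lambda_i)=c .
\end{equation}
\begin{itemize}
\item[(J)] Donaldson's J-equation \cite{Don99}: here $c>0$ and $g(\lambda)=\lambda$. We put
\[
F_p(\omega)=c\,\omega^p-p\,\chi\wedge\omega^{p-1}.
\]
\item[(D)] The supercritical deformed Hermitian--Yang--Mills (dHYM) equation for the form $\omega+\cot\theta\,\chi$: here $c=\theta\in(0,\pi)$ and $g(\lambda)=\operatorname{arccot}(\cot\theta+1/\lambda)$. We put
\[
F_p(\omega)=\operatorname{Re}\bigl(\omega+(\cot\theta+i)\chi\bigr)^p-\cot\theta\,\operatorname{Im}\bigl(\omega+(\cot\theta+i)\chi\bigr)^p .
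\]
The shift by $\cot\theta\,\chi$ makes every solution $\omega$ a K\"ahler form.
\end{itemize}
We write $F_p(\al)$ for the corresponding cohomology class. A solution can exist only if $F_n(\al)\cdot X=0$.

The existence of a solution is decided by intersection numbers with subvarieties. In case (J), with $\al$ K\"ahler and $F_n(\al)\cdot X=0$, the condition is that $F_p(\al)\cdot V>0$ for every proper $p$-dimensional subvariety $V$. This was conjectured by Lejmi--Sz\'ekelyhidi \cite{LS15} and proved through the work of G.~Chen, Datar--Pingali and Song \cite{Che21,DP21,So20}. Case (D) is due to Chen and Chu--Lee--Takahashi \cite{Che21,CLT}.

For the J-equation, consider the threshold
\[
\Gamma=\inf_{\substack{V\subset X\\ 1\le p=\dim V\le n-1}}\frac{F_p(\al)\cdot V}{(n-p)\,\al^p\cdot V}.
\]
When $\Gamma\le0$, an irreducible subvariety attaining the infimum is called \emph{optimal destabilizing}. Sivaram and Sj\"ostr\"om Dyrefelt \cite{SSD} proved that there are finitely many optimal destabilizing curves and divisors. In the remaining dimensions they proved rigidity under a condition on a nef threshold. Liu \cite{LiuF} then obtained finiteness in all dimensions, and for $\Gamma=0$ Fang--Ma \cite{FM} identified the union of these subvarieties with the singular set of the weak solution.

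These results count and locate the obstructions, but they do not say which subvarieties are able to obstruct. On a surface the answer is known: they are the curves of negative self-intersection \cite{Don99,SW08,KSD}. In particular they are rational on a K3 or del Pezzo surface. In this paper we extend this negativity, and its consequences, to subvarieties of any dimension and with any singularities.

\subsection{Negativity of the normal bundle}

We call $\al$ \emph{semistable} if, for every $s>0$, the class $\al+s\be$ contains a K\"ahler form with $Q_\chi<c$. Then $F_p(\al)\cdot V\ge0$ for all subvarieties. An irreducible subvariety $V$ of dimension $1\le p\le n-1$ is \emph{null} if $F_p(\al)\cdot V=0$. The optimal destabilizing subvarieties of a pair with $\Gamma\le0$ are exactly the null subvarieties of an explicit semistable pair (Section~\ref{subsec:boundary}). Everything we prove for null subvarieties therefore applies to them.

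Let $\omega_V$ be the dualizing sheaf of $V$. Choose a projective resolution $\mu:\tV\to V$, biholomorphic over $V_{\rm reg}$, such that $M=\mu^*\omega_V/\text{torsion}$ is a line bundle. If $V$ is a local complete intersection, then $M-\mu^*K_X=\mu^*\det N_V$.

\begin{thm}\label{thm:neg}
In either of the cases {\rm(J)} and {\rm(D)}, let $\al$ be semistable and let $V$ be a null subvariety of dimension $p$. Put $\Omega=\mu^*F_{p-1}(\al)$. Then
\[
(K_{\tV}-\mu^*K_X)\cdot\Omega\ \le\ (M-\mu^*K_X)\cdot\Omega\ <\ 0 ,
\]
and $K_{\tV}-\mu^*K_X$ is not pseudoeffective. In particular, if $V$ is a local complete intersection, then
\[
\int_V c_1(N_V)\cdot F_{p-1}(\al)<0 .
\]
\end{thm}

For $n=2$ this says that $V^2<0$. The theorem applies to every null subvariety, including those contained in a larger one, and it requires no further positivity assumption.

\subsection{Testing solvability on uniruled subvarieties}

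Let $\sN(X)$ be the set of irreducible subvarieties $V$ of dimension $1\le p\le n-1$ for which $K_{\tV}-\mu^*K_X$ is not pseudoeffective. This set depends only on $X$.

\begin{thm}\label{thm:test}
Assume that $F_n(\al)\cdot X=0$.
\begin{enumerate}
\item If $\al$ is K\"ahler, the J-equation is solvable if and only if $F_p(\al)\cdot V>0$ for all $V\in\sN(X)$, where $p=\dim V$.
\item The dHYM equation {\rm(D)} is solvable if and only if $F_n(\al+t\be)\cdot X>0$ for all $t>0$, and $F_p(\al+t\be)\cdot V>0$ for all $t\ge0$ and all $V\in\sN(X)$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:uniruled}
Suppose that $-K_X$ is nef, for example that $X$ is Calabi--Yau or Fano. Then every null subvariety, and every optimal destabilizing subvariety, is uniruled. The inequalities on $V$ in Theorem~\ref{thm:test} need only be checked for uniruled $V$.
\end{thm}

This is an analogue of the fact that, on a Calabi--Yau manifold, the boundary of the ample cone inside the big cone is cut out by rational curves.

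\subsection{Fano manifolds and manifolds without obstructions}

In \cite[Theorem~1.1]{SSD} the optimal destabilizing subvarieties are confined to a proper analytic set that depends on $\al$ and $\be$. On a Fano manifold this dependence can be removed.

\begin{cor}\label{cor:fano}
Every Fano manifold $X$ has a proper algebraic subset that contains all null subvarieties and all optimal destabilizing subvarieties, for both equations and for all $\al$, $\be$ and $c$.
\end{cor}

In fact these subvarieties have larger Fujita invariant than $X$, so they are accumulating subvarieties in the sense of Manin's conjecture.

\begin{cor}\label{cor:always}
Suppose that $T_X$ is nef, or that $-K_X$ is nef and $X$ contains no rational curve. Then the J-equation is solvable for every pair of K\"ahler classes. The dHYM equation is solvable as soon as the conditions on $X$ itself in Theorem~\ref{thm:test} hold.
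\end{cor}

\subsection{Comparison with earlier work}

For curves and divisors, negativity is close to known results. For the J-equation, null curves are components of the non-K\"ahler locus of a nef and big class \cite{SSD}, to which the subadjunction theorem of Cao--H\"oring \cite{CH} applies. The rigidity of null divisors is studied in \cite{FZ,FYZZ}. We know of no earlier result on the normal bundle or the birational type of null subvarieties of dimension $2\le p\le n-2$.

Our model is the uniruledness of exceptional loci and base loci \cite{Kaw91,Tak08,BBP}, together with Kawamata's subadjunction \cite{Kaw98} and its Bergman kernel proofs \cite{BP,CH}. These results do not apply directly, because a null subvariety is defined by a nonlinear condition and is not given as a base locus. Section~\ref{sec:subadj} proves a subadjunction theorem that retains the nonlinear condition. It rests on Berndtsson's curvature formula \cite{Ber09}. A trace inequality for fibrewise Bergman kernels was used in a different setting in \cite{CCP}.

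To apply it we need a subsolution whose poles are isolated along $V$, and Section~\ref{sec:poles} constructs one. For the J-equation and the usual cone ($p=n-1$) this is the null locus theorem of Fang--Ma \cite{FM}; see also \cite{LiuB}, and \cite{FLZZ} for semistable Hessian type equations. We need the cone attached to $p$-planes, and we need case (D), so we give a complete proof. It follows the gluing scheme of Collins--Tosatti \cite{CT15} and Fang--Ma. The existence step adapts the duality argument of Lamari, Chiose and Popovici \cite{Lam99,Chi16,Pop16}, and a duality of this kind for the J-equation appears in \cite{LiuB}.

\section{Preliminaries}

We normalize $\ddc=\frac{i}{2\pi}\partial\bar\partial$. Distances are truncated at $1$, and the distance to the empty set is $1$.

\subsection{The cones}

Let $\chi>0$ and $A>0$ be Hermitian forms on $\CC^m$, where $m\le n$. Let $\lambda_1\ge\dots\ge\lambda_m$ be the eigenvalues of $\chi$ with respect to $A$. For $1\le p\le m$ put
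\[
P^p_\chi(A)=\sum_{i\le p}g(\lambda_i),\qquad \sC^p(\chi)=\overline{\{A>0: P^p_\chi(A)<c\}} .
\]
The function $g$ is increasing and Lipschitz on $[0,\infty)$, with $g(0)=0$. By interlacing, $P^p_\chi(A)$ is the maximum of $Q_{\chi|_H}(A|_H)$ over all $p$-planes $H$. It decreases in $A$ and increases in $\chi$. Moreover $\sC^p(a\chi)=a\,\sC^p(\chi)$ for $a>0$.

With $Q=Q_\chi(A)$ and $\theta_i=g(\lambda_i)$, the quotient $F_m(A)/\chi^m$ equals
\begin{equation}\label{eq:F}
\frac{c-Q}{\prod_i\lambda_i}\quad\text{in case (J)},\qquad
\frac{\sin(\theta-Q)}{\sin\theta\prod_i\sin\theta_i}\quad\text{in case (D)}.
\end{equation}
Hence $F_k(A)$ is a positive $(k,k)$-form when $A\in\sC^p(\chi)$ and $k\le p$. The differential of $F_k$ is $kF_{k-1}$.

\begin{lem}\label{lem:lin}
\begin{enumerate}
\item The set $\sC^p(\chi)$ is convex. If $A\in\sC^m(\chi)$, $B>0$ and $Q_\chi(B)<c$, then
\[
(A-B)\wedge F_{m-1}(B)\ge-F_m(B).
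\]
\item For each $\delta>0$ there is $\vep>0$ such that $P^p_{\chi+\vep\kappa}(A+\delta\kappa)\le c-\vep$ whenever $\kappa\ge\chi$ and $A\in\sC^p(\chi)$.
\item For $A>0$ on $\CC^p\oplus\CC^r$, let $A^\flat(\xi)=\min_{\zeta\in\CC^r}A(\xi\oplus\zeta)$ be the Schur complement. If $A\in\sC^p(\chi'\oplus\chi'')$, then $A^\flat\in\sC^p(\chi')$.
\item Let $m\ge2$ and let $\vep_0=\vep_0(n,c)>0$ be small. Let $(q,\vep)$ be either $(m-1,\vep_0)$ or $(m,0)$. Suppose that $P^q_\chi(A)<c$, and let $\tau>0$ be the largest number with $A-\tau\chi\in\sC^q(\chi)$. Then
\[
F_m(A)+\vep\chi^m\le m\tau\,F_{m-1}(A)\wedge\chi .
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $A$ be any Hermitian form, with eigenvalues $a_i$ relative to $\chi$. The polynomial $\tau\mapsto F_m(A+\tau\chi)$ has only real roots. In case (J) this is Rolle's theorem for $e^{-c\tau}\prod(a_i+\tau)$. In case (D) it holds because $\sum\operatorname{arccot}(a_i+\cot\theta+\tau)$ decreases from $m\pi$ to $0$. The largest root is negative exactly when $A>0$ and $Q_\chi(A)<c$.

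Replacing $\chi$ by $y\chi$ in $F_m$ gives a homogeneous polynomial in $(A,y)$ which is hyperbolic in the direction $(\chi,0)$. By G\aa rding's theorem \cite{Gar59}, the set $\{A>0: Q_\chi(A)<c\}$ is convex and $(F_m/\chi^m)^{1/m}$ is concave on it. The tangent inequality at $B$, together with $F_m(A)\ge0$, gives the stated estimate. Convexity of $\sC^p$ follows by restricting to $p$-planes.

(2) Adding $\delta\chi$ to $A$ replaces $\lambda_i$ by $\lambda_i/(1+\delta\lambda_i)$. If $g(\lambda_1)\le c/2p$, then $P^p_\chi(A)\le c/2$. Otherwise $g(\lambda_1)$ drops by a definite amount, because $\lambda_1$ ranges over a compact subset of $(0,c]$ in case (J), and of $(0,\infty]$ in case (D). Passing from $\chi$ to $\chi+\vep\kappa$ raises each eigenvalue relative to $A+\delta\kappa$ by at most $\vep/\delta$.

(3) Let $H$ be the $A$-orthogonal complement of $\CC^r$. The projection $H\to\CC^p$ identifies $A|_H$ with $A^\flat$, and it identifies $(\chi'\oplus\chi'')|_H$ with a form which is at least $\chi'$.

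(4) On $\partial\sC^m$ we have $F_m=0$. On $\partial\sC^{m-1}$ we have $c-Q=-g(\lambda_m)$, so \eqref{eq:F} gives $F_m/\chi^m\le-c^{1-m}$ in case (J) and $F_m/\chi^m\le-1$ in case (D). Thus $F_m(A-\tau\chi)\le-\vep\chi^m$. Now integrate $mF_{m-1}(A-\sigma\chi)\wedge\chi$ over $0\le\sigma\le\tau$. The integrand decreases in $\sigma$, since $F_{m-2}\ge0$ along the segment.
\end{proof}

\subsection{Admissible currents}

Let $\chi$ be a smooth semipositive form on a complex manifold, positive outside a proper analytic subset. A positive $(1,1)$-current $T$ is \emph{$p$-admissible} for $\chi$ if its absolutely continuous part lies in $\sC^p(\chi)$ almost everywhere. On a compact manifold, $T$ is \emph{strictly $p$-admissible} if $T-\kappa$ is $p$-admissible for some Hermitian metric $\kappa$.

Where $\chi>0$, admissibility is equivalent to the following condition: on each coordinate ball, and for each constant form $0<\chi_0\le\chi$, the convolutions of $T$ take values in $\sC^p(\chi_0)$. One direction follows from convexity and the positivity of the singular part, and the other from Lebesgue's differentiation theorem (compare \cite[Section~2]{FM}). Consequently admissibility is preserved by convex combinations and weak limits. It is also preserved by maxima and regularized maxima of potentials, since the Hessian of a regularized maximum dominates a convex combination of the Hessians.

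\subsection{Chen's existence theorem}

\begin{thm}[Chen \cite{Che21}]\label{thm:chen}
There is $\vep_0=\vep_0(n,c)>0$ with the following property. Let $(Y,\chi)$ be a compact K\"ahler manifold of dimension $2\le m\le n$, and suppose that $\al$ contains a K\"ahler form with $Q_\chi<c$. Let $f>-\vep_0$ be smooth, with $\int_Yf\chi^m=F_m(\al)\cdot Y$. Then $\al$ contains a K\"ahler form $\omega$ with
\[
F_m(\omega)=f\chi^m,\qquad P^{m-1}_\chi(\omega)<c .
\]
In case {\rm(D)} one also has $Q_\chi(\omega)<\pi$.
\end{thm}

This is \cite[Theorem~1.11]{Che21} in case (J), and \cite[Propositions~5.2 and 5.5]{Che21} in case (D) when $m\ge4$.

In case (D) with $m\le3$, take the product of $Y$ with a flat two-dimensional complex torus. On the torus take the constant form whose two angles are $\operatorname{arccot}R$, with $R$ so large that $\theta'=\theta+2\operatorname{arccot}R<\pi$. Solve on the product with phase $\theta'$ and right-hand side $(1+R^2)f\sin\theta/\sin\theta'$. By the maximum principle the solution is unique, so it is invariant under translations of the torus. By \eqref{eq:F} it descends to the required form on $Y$.

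We fix one $\vep_0$ that works in both Theorem~\ref{thm:chen} and Lemma~\ref{lem:lin}. If $f>0$, then \eqref{eq:F} shows that $Q_\chi(\omega)<c$.

\subsection{Passing to the semistable boundary}\label{subsec:boundary}

In case (J), let $\al$ be K\"ahler with $F_n(\al)\cdot X=0$ and $\Gamma\le0$. Replacing $\be$ by $\be_t=(1-t)\frac cn\al+t\be$ leaves $c$ unchanged. It replaces each quotient $x$ in the definition of $\Gamma$ by $(1-t)\frac cn+tx$, as in \cite[Section~2.2]{SSD}. So there is $t\in(0,1]$ for which $(\al,\be_t)$ has threshold zero, and its null subvarieties are the optimal destabilizing subvarieties of $(\al,\be)$.

A pair with threshold zero is semistable. Indeed, \cite[Theorem~1.11]{Che21} with a positive constant right-hand side gives a K\"ahler form with $Q_\chi<c$ in $(1+s)\al$ for each $s>0$; see \cite[Lemma~4.1]{SSD}.

\subsection{The dualizing sheaf}

If $V\subset X$ has codimension $r$, then $\omega_V=\mathcal Ext^r(\mathcal O_V,K_X)$ is a torsion-free sheaf of meromorphic $p$-forms, equal to $K_V$ on $V_{\rm reg}$. We use two of its standard properties \cite{Bar78}. It contains $\mu_*K_{\tV}$. And under a local finite projection of $V$ to a domain in $\CC^p$, the trace of a section of $\omega_V$ is a holomorphic $p$-form.

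\section{Subsolutions with poles in dimension at most $p$}\label{sec:poles}

Throughout this section $\al$ is semistable and $\omega_0\in\al$ is a smooth form. For $s>0$ we fix a K\"ahler form $\omega_s=\omega_0+s\chi+\ddc u_s$ with $Q_\chi(\omega_s)<c$.

\begin{prop}\label{prop:poles}
Let $1\le p\le n$. If $p=n$, assume that $F_n(\al)\cdot X>0$. Then there are a strictly $p$-admissible current $\omega_0+\ddc\varphi$ and an analytic set $Z$ such that
\begin{equation}\label{eq:lower}
\varphi\ge C\log\dist(\cdot,Z)-C ,
\end{equation}
and every irreducible component of $Z$ is a null subvariety of dimension at most $p$. If there are no null subvarieties, $\varphi$ can be chosen smooth.
\end{prop}

\subsection{Strict subsolutions on subvarieties}

\begin{lem}\label{lem:big}
Let $W\subset X$ be irreducible of dimension $m\ge1$, possibly equal to $X$. Let $\pi:\tW\to W$ be a K\"ahler resolution.
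\begin{enumerate}
\item If $m\ge2$, then $\pi^*\al$ contains a strictly $(m-1)$-admissible current for $\pi^*\chi$.
\item If $F_m(\al)\cdot W>0$, then $\pi^*\al$ contains a strictly $m$-admissible current for $\pi^*\chi$.
\end{enumerate}
\end{lem}

\begin{proof}
For $m=1$, statement (2) is clear because $F_1$ is affine. Let $m\ge2$. Put $(q,\vep)=(m-1,\vep_0)$ in (1), and $(q,\vep)=(m,0)$ in (2).

We first work on a manifold $(Y,\chi)$ with a class $\al$ as in Theorem~\ref{thm:chen}. We claim that $\al-\delta\be$ contains a $q$-admissible current, where
\[
\delta=\frac{a}{m\,F_{m-1}(\al)\cdot\be},\qquad a=F_m(\al)+\vep\be^m>0 .
\]
Let $\mathcal K$ be the weakly closed convex set of all $q$-admissible currents, not necessarily $d$-closed. Let $\mathcal A$ be the affine space of closed real currents in $\al-\delta\be$. The set $\mathcal K-\mathcal A$ is weakly closed, because pairing with $\chi^{m-1}$ bounds the mass of the first term along a convergent net.

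If the claim fails, the Hahn--Banach theorem gives a smooth real $(m-1,m-1)$-form $G$ with $\ddc G=0$ and
\[
\inf_{S\in\mathcal K}\int_YS\wedge G>(\al-\delta\be)\cdot G .
\]
The set $\mathcal K$ is stable under adding positive currents, so $G\ge0$. After adding a small multiple of $\chi^{m-1}$ and rescaling, we may assume that $G>0$ and $\int\chi\wedge G=1$.

By Theorem~\ref{thm:chen} there is $\omega\in\al$ with
\[
F_m(\omega)+\vep\chi^m=a\,\chi\wedge G,\qquad P^q_\chi(\omega)<c .
\]
Let $\tau$ be the continuous function that Lemma~\ref{lem:lin}(4) attaches to $\omega$. That lemma and the Cauchy--Schwarz inequality give
\[
\int_Y\tau\,\chi\wedge G\ \ge\ \frac am\int_Y\frac{(\chi\wedge G)^2}{F_{m-1}(\omega)\wedge\chi}\ \ge\ \delta .
\]
Then $S=\omega-\tau\chi\in\mathcal K$ violates the separating inequality. This proves the claim.

Now let $\kappa\ge\pi^*\chi$ be a K\"ahler form on $\tW$. By Lemma~\ref{lem:lin}(2), the form $\pi^*\omega_s+s\kappa$ satisfies $Q<c$ with respect to $\pi^*\chi+s'\kappa$, for some $0<s'<s$. Apply the claim to this pair. The resulting constants $\delta$ stay bounded below as $s\to0$, because the numerators converge to $(F_m(\al)+\vep\be^m)\cdot W>0$ and the denominators are bounded.

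A weak limit gives a current in $\pi^*(\al-\delta\be)$, for some $\delta>0$, which is $q$-admissible for $\pi^*\chi$. The class $\pi^*\be$ is nef with positive volume, so it contains a K\"ahler current \cite{DP04}. Adding $\delta$ times that current finishes the proof.
\end{proof}

\subsection{A regularization that preserves the cones}

We use a variant of the Kiselman--Legendre transform of \cite{Dem94}. Fang--Ma \cite{FM} show that this transform preserves the J-cone up to a small error, using convexity in $A^{-1}$. That convexity fails in case (D), and we compensate by averaging over many scales. The lower bound by a multiplier ideal is as in \cite{FM}.

Let $\chi$ be a Hermitian metric near the closed ball $\overline B_4\subset\CC^m$, and write $\sC_\vep=\sC^q(\chi)+\vep\chi$. Let $v$ be psh near $\overline B_4$, with $\ddc v\in\sC_{2\vep}$ in the sense of admissible currents. Given $\Lambda>0$ and integers $L$ and $k$, define for $x\in B_3$ and $t\le0$
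\begin{gather*}
I(x,t)=\log\fint_{|\zeta|=1}e^{kv(x+e^t\zeta)},\qquad
\Psi(x,t)=\frac1L\sum_{j=1}^LI(x,t-j\Lambda)-(2m+1)t,\\
v^\sharp(x)=\frac1k\inf_{t\le0}\Psi(x,t).
\end{gather*}
Let $h=(h_1,\dots,h_l)$ generate the multiplier ideal of $kv$ near $\overline B_4$, so that $|h|^2e^{-kv}$ is integrable.

\begin{lem}\label{lem:reg}
Let $\Lambda$ and $L$ be large, and let $k$ be large in terms of them. Then $v^\sharp$ is psh, $\ddc v^\sharp\in\sC_\vep$, and
\[
k^{-1}\log|h|^2-C_k\le v^\sharp\le C_k .
\]
Where $h(x)\ne0$, the infimum is attained at some $t$ with
\[
C_k^{-1}|h(x)|^2\le e^t\le Ck^{-1/2}.
\]
The constant $C$ does not depend on $k$.
\end{lem}

\begin{proof}
The function $v(y)-\delta|y-x|^2$ is psh in $y$ for some fixed $\delta>0$. Hence $I(x,t)-k\delta e^{2t}$ increases with $t$, and $\Psi$ is strictly increasing in $t$ once $e^t\ge Ck^{-1/2}$.

The mean value inequality for $|h|$ and the Cauchy--Schwarz inequality on the ball $B(x,e^t)$ give
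\[
|h(x)|^2\le\fint|h|^2e^{-kv}\cdot\fint e^{kv}\le C_ke^{-2mt}e^{I(x,t)} .
\]
Thus $\Psi(x,t)\ge\log|h(x)|^2-t-C_k$. Since $\Psi(x,0)\le C_k$, the bounds on $v^\sharp$ and on the minimizer follow.

The operation $v\mapsto v^\sharp$ commutes with decreasing limits. To estimate the Hessian we may therefore replace $v$ by a convolution, so that $A=\ddc v$ is smooth and lies in $\sC_{7\vep/4}$. Let $A'\le A$ be obtained by truncating the eigenvalues of $A$, relative to $\chi$, at a large fixed height $b$. By Lemma~\ref{lem:lin}(2) we have $A'\in\sC_{3\vep/2}$. Also $\vep\chi\le A'\le b\chi$.

Regard $\Psi$ as a function of $(x,w)$, where $t=\operatorname{Re}w$, and put $\rho_j=e^{t-j\Lambda}$. The Levi form of $\log\int e^{\psi_\zeta}$ dominates a weighted average of the Levi forms of the functions $\psi_\zeta$. So at a real point $w=t$, and on a vector $(\xi,\sigma)$,
\begin{equation}\label{eq:levi}
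\frac1k\ddc\Psi(\xi,\sigma)\ \ge\ \frac1L\sum_{j=1}^L\mathbb E_j\bigl[A'_{x+\rho_j\zeta}(\xi+\sigma\rho_j\zeta)\bigr].
\end{equation}
Here $\mathbb E_j$ is a probability measure on $\{|\zeta|=1\}$ that does not depend on $(\xi,\sigma)$.

In particular $\Psi$ is strictly convex in $t$. Its slope in $t$ tends to $-(2m+1)$ as $t\to-\infty$, so it has a unique minimizer $t(x)$, which is smooth in $x$. Moreover $\ddc v^\sharp(\xi)$ is the minimum over $\sigma$ of the left side of \eqref{eq:levi} at $t=t(x)$.

Fix $\xi$ and $\sigma$. If $|\sigma|\rho_j\le e^{-\Lambda/2}|\xi|$, then
\[
A'(\xi+\sigma\rho_j\zeta)\ge A'(\xi)-Cbe^{-\Lambda/2}|\xi|^2 .
\]
If $|\sigma|\rho_j\ge e^{\Lambda/2}|\xi|$, then $A'(\xi+\sigma\rho_j\zeta)\ge A'(\xi)$ for large $\Lambda$, because $\vep\chi\le A'\le b\chi$. At most one index $j$ satisfies neither condition. Therefore
\[
\ddc v^\sharp\ \ge\ \frac1L\sum_j\mathbb E_j\bigl[A'_{x+\rho_j\zeta}\bigr]-Cb\,(e^{-\Lambda/2}+L^{-1})\,\chi .
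\]
All the points $x+\rho_j\zeta$ lie within $Ck^{-1/2}$ of $x$. By Lemma~\ref{lem:lin}(1) and (2), the average lies in $\sC_{5\vep/4}$ at $x$ when $k$ is large. The error is at most $\vep\chi/4$ when $\Lambda$ and $L$ are large.
\end{proof}

\subsection{Removing a component of the polar set}

\begin{proof}[Proof of Proposition~\ref{prop:poles}]
We start from $Z=X$ and no current. Suppose that either we are in this initial case, or we have a strictly $p$-admissible potential $\varphi$ satisfying \eqref{eq:lower}. Let $W$ be a component of $Z$ which is not a null subvariety of dimension at most $p$. We will construct a new pair $(\varphi',Z')$ with $Z'\subsetneq Z$. Decreasing chains of analytic subsets of $X$ terminate, so this proves the first assertion.

Let $m=\dim W$ and $q=\min(p,m)$. Let $\pi:Y\to X$ be an embedded resolution of $W$, biholomorphic over $X\setminus W_{\rm sing}$. Write $\pi^{-1}(Z)=\tW\cup E$, where $\tW$ is the smooth strict transform and $E$ is the union of the other components.

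Assume first that $m\ge1$. Lemma~\ref{lem:big} gives a strictly $q$-admissible current $\pi^*\omega_0+\ddc u$ on $\tW$: use part (1) if $m>p$ and part (2) otherwise. By Lemma~\ref{lem:lin}(2), this current lies in $\sC^q(\chi')+2\vep\chi'$ for some $\vep>0$ and some K\"ahler form $\chi'\ge\pi^*\chi$ on $Y$.

\smallskip
\emph{Step 1: local extensions.} Cover $\tW$ by finitely many charts $(x,z)$ of $Y$ in which $\tW=\{z=0\}$. We may assume that each chart contains $\overline B_4\times\{0\}$ and that the sets $B_{1/2}\times\{0\}$ cover $\tW$. In the $i$th chart let $\phi_i$ be a potential of $\pi^*\omega_0$, and put $v_i=\phi_i(\cdot,0)+u$. Apply Lemma~\ref{lem:reg} in all charts with the same $\Lambda$, $L$ and $k$, and define
\[
U_i=v_i^\sharp(x)-\eta|x|^2+R|z|^2-\phi_i(x,z).
\]
Let $B$ be a form on $\tW$ with a fixed positive lower bound. As $R\to\infty$, the eigenvalues of $\chi'$ with respect to $B\oplus R\,\mathrm{Id}$ converge, uniformly in $B$, to those of $\chi'|_{\tW}$ with respect to $B$, completed by zeros. So if $\eta>0$ is small in terms of $\vep$, and $R$ is large, then near $\tW$
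\[
\pi^*\omega_0+\ddc U_i\in\sC^p(\chi')+\tfrac\vep4\chi' .
\]

\emph{Step 2: gluing the extensions.} Let $\Sigma\subsetneq\tW$ be the union of $\tW\cap E$ and the zero set of the multiplier ideal of $ku$. Put $d=\dist(\cdot,\Sigma)$ on $Y$. By the \L ojasiewicz inequality, $|h|^2\ge C_k^{-1}d^N$ on $\tW$ for some $N$.

Let $y,y'\in\tW\setminus\Sigma$ lie in the balls $B_{5/2}$ of the charts $i$ and $j$ respectively. We claim that
\begin{equation}\label{eq:compare}
(v_j^\sharp-\phi_j)(y')\le(v_i^\sharp-\phi_i)(y)+Ck^{-1/2}\qquad\text{if }\dist(y,y')\le r_k\,d(y)^N ,
\end{equation}
where $r_k>0$ is small and $C$ does not depend on $k$.

Let $t$ be the minimizer for $v_i^\sharp(y)$, and let $s$ be one of $t-\Lambda,\dots,t-L\Lambda$. Let $K$ be a large constant depending only on the charts. By the lower bound on $e^t$ in Lemma~\ref{lem:reg}, the sphere of radius $e^s/K$ about $y'$ in chart $j$ lies in the ball of radius $e^s/2$ about $y$ in chart $i$. On that ball $kv_i\le I_i(y,s)+C$, by the mean value inequality. Also $v_j-v_i=\phi_j-\phi_i$ varies there by $O(k^{-1/2})$. Testing the infimum for $v_j^\sharp(y')$ at $t-\log K$ gives \eqref{eq:compare}.

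Fix $k$ such that $Ck^{-1/2}<\eta/2$, and consider the pinched neighbourhood
\[
\mathcal U=\{y\in Y:\dist(y,\tW)<r\,d(y)^N\}.
\]
For small $r$, \eqref{eq:compare} shows that the functions $U_i+\eta|x|^2$ of two charts differ by less than $\eta$ on their overlap in $\mathcal U$. Near $|x|=2$ in one chart, $U_i$ is therefore dominated by $U_j$ for a chart in which $|x|<1$. So the maximum $U$ of the $U_i$, taken over the charts where $|x|<2$, is quasi-psh on $\mathcal U$ and satisfies the cone condition of Step~1.

Choose a quasi-psh function $\ell$ on $Y$ with $C\log d-C\le\ell\le\log d+C$, built from the ideal sheaf of $\Sigma$ as in \cite{DP04}. Replace $U$ by $U+\vep_1\ell$, with $\vep_1>0$ small. Then
\begin{equation}\label{eq:U}
\pi^*\omega_0+\ddc U\in\sC^p(\chi')+\tfrac\vep8\chi',\qquad C\log d-C\le U\le\vep_1\log d+C .
\end{equation}
If $W$ is a point, we obtain the same conclusion with $\Sigma=\emptyset$ and $U=R|z|^2-\phi_i$ on a small ball. If $W=X$, we take $\varphi'=U$ and $Z'=\Sigma$, and the induction step is complete.

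\smallskip
\emph{Step 3: gluing with the old current.} The \L ojasiewicz inequality gives
\[
\dist(y,\tW)+\dist(y,E)\ge C^{-1}d(y)^{N_1}.
\]
We may assume that $N\ge N_1$ and that $r$ is small. On the collar
\[
\tfrac r2d^N\le\dist(\cdot,\tW)<r\,d^N
\]
we then have $\dist(\cdot,\pi^{-1}Z)\ge C^{-1}d^N$. By \eqref{eq:lower} and one more use of the \L ojasiewicz inequality, $\varphi\circ\pi\ge C_1\log d-C$ on the collar.

Choose $0<a<\min(1,\vep_1/C_1)$ and put $\varphi_a=a\varphi+(1-a)u_s$. By convexity, $\omega_0+\ddc\varphi_a$ is strictly $p$-admissible when $s$ is small in terms of $a$. By \eqref{eq:U} there is $C_2$ such that $\varphi_a\circ\pi>U-C_2$ on the collar. On $Y\setminus\Sigma$, define
\[
\varphi'=\max(\varphi_a\circ\pi,\ U-C_2)\ \text{ on }\mathcal U,\qquad \varphi'=\varphi_a\circ\pi\ \text{ elsewhere.}
\]
This function is $\pi^*\omega_0$-psh and bounded above. It therefore extends across $\Sigma$ and descends to $X$, where it defines a strictly $p$-admissible current.

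On $\mathcal U$ we have $\varphi'\ge C\log d-C$, and outside $\mathcal U$ we have $\dist(\cdot,\tW)\ge rd^N$. Hence \eqref{eq:lower} holds for $\varphi'$ and $Z'=\pi(\Sigma\cup E)$. This set is contained in $Z$ and does not contain $W$, which completes the induction.

Finally, suppose that there are no null subvarieties, so that $Z=\emptyset$ and $\varphi$ is bounded. Repeat Steps~1 and 2 with $W=X$ and $u=\varphi$. Now $\Sigma=\emptyset$. By \eqref{eq:compare} with $i=j$, convolving $v_i^\sharp$ at a small enough scale changes it by $O(k^{-1/2})$. We may thus replace each $v_i^\sharp$ by such a convolution, and the maximum by a regularized maximum. The result is smooth.
\end{proof}

\section{Subadjunction for admissible currents}\label{sec:subadj}

\begin{thm}\label{thm:subadj}
Let $V\subset X$ be irreducible of dimension $1\le p\le n-1$, and let $T=\omega_0+\ddc\varphi$ be a $p$-admissible K\"ahler current. Suppose that $\varphi$ has positive Lelong numbers along $V$, and that \eqref{eq:lower} holds for an analytic set $Z$ having $V$ as an irreducible component. Let $t_0\in(0,\infty)$ be the supremum of those $t$ for which $e^{-t\varphi}$ is integrable near some point of $V$. Then the class
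\[
\mu^*[T]+\frac1{t_0}\bigl(\mu^*K_X-M\bigr)
\]
contains a closed current which is $p$-admissible for $\mu^*\chi$.
\end{thm}

\subsection{Analytic tools}

Let $D\times B\subset\CC^p\times\CC^{n-p}$ be a product of balls, with coordinates $(x,z)$, and let $\Phi$ be psh near its closure. Let $\xi_x\not\equiv0$ be a holomorphic family of linear functionals on $\mathcal O(B)$, bounded locally in $x$ by the supremum on a compact subset of $B$. Let $\|\xi_x\|$ be the dual norm for $\int_B|f|^2e^{-\Phi(x,\cdot)}d\lambda$.

If $\Phi$ is smooth and strictly psh, Berndtsson's curvature formula \cite[Theorem~1.1 and Section~3]{Ber09} gives, where $\xi_x\neq 0$,
\begin{equation}\label{eq:ber}
\ddc\log\|\xi_x\|^2\ \ge\ \int_B(\ddc\Phi)^\flat\,|f_x|^2e^{-\Phi}\,d\lambda(z).
\end{equation}
Here $f_x$ is a unit vector representing $\xi_x$ up to a scalar. For general $\Phi$, the dual norms of the convolutions of $\Phi$ decrease to $\|\xi_x\|$, by a normal families argument. So $\log\|\xi_x\|^2$ is psh or identically $-\infty$.

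We also use three standard facts about psh functions.
\begin{enumerate}[(a)]
\item If $e^{-\Phi}$ is integrable near a point, then so is $e^{-(1+\vep)\Phi}$ for some $\vep>0$ \cite{Ber13,GZ15}.
\item If $e^{-\Phi}$ is integrable near a point on a submanifold through it, then it is integrable near that point in the ambient space. This follows from the Ohsawa--Takegoshi theorem.
\item Let $\psi_j\to\psi$ in $L^1_{\rm loc}$, and let $1\le b<\infty$. Near every point outside a proper analytic set, $e^{-\psi_j}\to e^{-\psi}$ in $L^b$ \cite[Theorem~0.2]{DK01}.
\end{enumerate}

\subsection{Proof of Theorem~\ref{thm:subadj}}

Let $V^\circ$ be the complement in $V_{\rm reg}$ of the other components of $Z$. It is connected. An \emph{adapted chart} is a chart $D\times B$ such that $Z$ coincides with $V^\circ=\{z=0\}$ near its closure. In such a chart, let $\phi$ be a potential of $\omega_0$, normalized so that $\Phi=\phi+\varphi\le0$. Write a fixed volume form of $X$ as $dV=e^{-w}d\lambda$.

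\smallskip
\emph{Step 1: Bergman kernels and fibre integrals.} For $0<t<t_0$ put
\[
m_t(x)=\int_Be^{-t\Phi(x,\cdot)}d\lambda,\qquad
K_t(x)=\sup\Bigl\{|f(0)|^2:\int_B|f|^2e^{-t\Phi(x,\cdot)}d\lambda\le1\Bigr\},
\]
where $f$ ranges over $\mathcal O(B)$. The locus where $e^{-t\varphi}$ is not locally integrable is analytic and does not contain $V$. So for almost every $x$, $m_t(x)$ is finite for all $t<t_0$. By (a) and (b), $e^{-t_0\Phi(x,\cdot)}$ is not integrable near $z=0$ for any $x$. Away from $z=0$ the function $\Phi$ is bounded.

By \eqref{eq:lower}, $|z|^2e^{-t_0\Phi}\le Ce^{-t_1\Phi}$ for some $0<t_1<t_0$. Put
\[
b_\vep(x)=\int_{|z|<\vep}|z|^2e^{-t_0\Phi}d\lambda .
\]
Choose $t_1<t_2<t_0$. Jensen's inequality shows that $b_\vep\in L^{t_2/t_1}_{\rm loc}$ outside a proper analytic subset of $D$.

A competitor $f$ for $K_t$ has unweighted norm at most $1$, so $|f(z)-f(0)|\le C|z|$ near $0$. For small $\vep$ this gives
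\[
K_t\int_{|z|<\vep}e^{-t\Phi}d\lambda\le\bigl(1+Cb_\vep^{1/2}\bigr)^2 .
\]
In particular $K_t\downarrow0$ almost everywhere as $t\uparrow t_0$. Testing with $f=1$ gives $K_tm_t\ge1$, and so
\[
1\le K_tm_t\le\bigl(1+Cb_\vep^{1/2}\bigr)^2+C_\vep K_t .
\]
Letting first $t\uparrow t_0$ and then $\vep\to0$, we obtain
\begin{equation}\label{eq:Km}
K_tm_t\longrightarrow1\quad\text{almost everywhere.}
\end{equation}
By dominated convergence, this also holds in $L^{t_2/t_1}_{\rm loc}$ outside a proper analytic set.

\smallskip
\emph{Step 2: a limiting measure on $V^\circ$.} The functions $\log K_t$ are psh and decrease to $-\infty$. Hence there are constants $a_t\to+\infty$ such that, along a sequence $t\uparrow t_0$, the functions $\log K_t+a_t$ converge in $L^1_{\rm loc}(D)$ to a psh function $\psi\not\equiv-\infty$.

By (c), \eqref{eq:Km} and H\"older's inequality, $e^{-a_t}m_t\to e^{-\psi}$ in $L^1_{\rm loc}$ outside a proper analytic set. The mass of $e^{-t\Phi}$ on $\{|z|\ge\vep\}$ stays bounded. So near every point of $V^\circ$ in the chart, outside that analytic set, we have weak convergence
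\begin{equation}\label{eq:nu}
e^{-a_t}e^{-t\varphi}\,dV\ \longrightarrow\ \nu:=e^{\,t_0\phi-w-\psi}\,d\lambda(x)\quad\text{on }\{z=0\}.
\end{equation}

Cover $V^\circ$ by countably many adapted charts and pass to a diagonal subsequence. On an overlap, \eqref{eq:nu} shows that the difference between the constants $a_t$ of the two charts converges. Since $V^\circ$ is connected, a single sequence $a_t$ serves for all the charts, and \eqref{eq:nu} defines a single measure $\nu$ on $V^\circ$.

In any further adapted chart, the same argument shows that every subsequence of $\log K_t+a_t$ has a further subsequence that converges, and that the limit is determined by $\nu$. So $\log K_t+a_t\to\psi$ in every adapted chart. The functions $\psi$ of two charts differ by a pluriharmonic function. Thus
\[
S=t_0^{-1}\ddc\psi
\]
is a globally defined closed positive current on $V^\circ$.

\smallskip
\emph{Step 3: $S$ is admissible.} Given $y\in V^\circ$ and $\vep>0$, choose an adapted chart centred at $y$ on which
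\[
(1-\vep)\mathrm{Id}\le\chi\le(1+\vep)\mathrm{Id}.
\]
The convolutions of $\Phi$ are strictly psh, with Hessians in $\sC^p((1-\vep)\mathrm{Id})$. By Lemma~\ref{lem:lin}(3), the Schur complements of these Hessians lie in the corresponding convex set on $\CC^p$.

Apply \eqref{eq:ber} to $t$ times a convolution of $\Phi$, with $\xi_x(f)=f(0)$. Its right side is $t$ times an average of such Schur complements. Passing to weak limits, first in the convolution and then in $t$, we find that $S$ is $p$-admissible for $(1-\vep)\mathrm{Id}$ on the chart. Since $\vep$ is arbitrary, $S$ is $p$-admissible for $\chi|_V$.

\smallskip
\emph{Step 4: a bound near $V\setminus V^\circ$.} Let $y\in V$ be any point, and let $\sigma$ be a nonzero section of $\omega_V$ near $y$. We claim that the density $|\sigma|^2/\nu$ is bounded on $V^\circ$ near $y$.

Choose a chart $D\times B$ centred at $y=(0,0)$, such that $V$ does not meet $\overline D\times\partial B$ and the projection of $V$ to $D$ is finite. Outside a hypersurface $\Delta\subset D$, this projection is an unramified covering whose fibre points $y_1(x),\dots,y_e(x)$ lie in $V^\circ$. Define
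\[
\xi_x(f)=\sum_i\frac{\sigma}{dx}(y_i)\,f(y_i),\qquad f\in\mathcal O(B).
\]
This is the trace of $f\sigma$, so it extends holomorphically across $\Delta$. By the maximum principle it is bounded by the supremum of $|f|$ on a compact subset of $B$. Let $\|\xi_x\|_t$ be its dual norm for the weight $t\Phi$. Then $\log\|\xi_x\|_t^2+a_t$ is psh on all of $D$.

Near a point of $D\setminus\Delta$, each sheet $z=z_i(x)$ has an adapted chart $(x,z-z_i(x))$, with associated functions $K^i_t$, $m^i_t$ and $\psi^i$. Restricting $f$ to the small fibres of these charts gives
\[
\|\xi_x\|_t\le\sum_i\Bigl|\frac{\sigma}{dx}(y_i)\Bigr|\,K^i_t(x)^{1/2}.
\]
By Step~2, $\log\|\xi_x\|_t^2+a_t$ is therefore locally bounded above on $D\setminus\Delta$, uniformly along our sequence of $t$. Apply the maximum principle on small parallel discs whose boundaries avoid $\Delta$. We obtain
\begin{equation}\label{eq:xi}
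e^{a_t}\|\xi_x\|^2_t\le C\quad\text{for $x$ near }0 .
\end{equation}

Now fix a general $x\notin\Delta$ and an index $i$. The point $y_i$ is isolated in $Z_x=Z\cap(\{x\}\times \overline B)$. Choose $f$ holomorphic near $\overline B$, with $f(y_i)=1$, and vanishing on $Z_x\setminus\{y_i\}$. By \eqref{eq:lower}, after replacing $f$ by a high power, $|f|^2e^{-t_0\Phi}$ is bounded away from $y_i$. The mass of $e^{-t\Phi}$ near $y_i$ concentrates at $y_i$, so
\[
\int_B|f|^2e^{-t\Phi}d\lambda=(1+o(1))\,m^i_t(x).
\]
Together with \eqref{eq:Km}, this gives
\[
\|\xi_x\|_t^2\ge(1-o(1))\Bigl|\frac\sigma{dx}(y_i)\Bigr|^2K^i_t(x).
\]
Along a subsequence, $\log K_t^i+a_t\to\psi^i$ almost everywhere. Hence \eqref{eq:xi} gives $|\sigma/dx|^2e^{\psi^i}\le C$ almost everywhere on each sheet, and so everywhere, as the logarithm of the left side is psh. By \eqref{eq:nu} this is the claim.

\smallskip
\emph{Step 5: extension to $\tV$.} Give $M$ a smooth Hermitian metric $\|\cdot\|$, with curvature form $\Theta$. On $\mu^{-1}(V^\circ)$, the function
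\[
u=\log\frac{|\sigma|^2}{\nu}-\log\|\sigma\|^2
\]
does not depend on the local generator $\sigma$ of $M$. The forms $\ddc w$ glue to a form $\mathrm{Ric}$ on $X$ representing $-K_X$. By \eqref{eq:nu},
\[
t_0S=t_0\,\mu^*\omega_0-\mu^*\mathrm{Ric}-\Theta+\ddc u .
\]
Locally on $\tV$, the bundle $M$ is generated by the pull-back of a local section of $\omega_V$. So $u$ is bounded above by Step~4, and it extends to a quasi-psh function on $\tV$. This extends $S$ to a closed positive current in the required class. Its absolutely continuous part is unchanged, so it is $p$-admissible. \qed

\section{Negativity of null subvarieties and applications}

\subsection{The degree of the normal bundle}

\begin{proof}[Proof of Theorem~\ref{thm:neg}]
Take $\varphi$ and $Z$ from Proposition~\ref{prop:poles}, with $p=\dim V$. Add to $\varphi$ a small multiple of a quasi-psh function with logarithmic poles along $V$, and replace $Z$ by $Z\cup V$. The current remains strictly $p$-admissible. Since $\dim Z\le p$, the subvariety $V$ is a component of $Z$.

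For small $\delta>0$, Theorem~\ref{thm:subadj} applies to $\omega_0-\delta\chi+\ddc\varphi$. It gives a $p$-admissible current
\[
S\in\mu^*(\al-\delta\be)+t_0^{-1}(\mu^*K_X-M).
\]
The form $\mu^*F_{p-1}(\omega_s)$ is smooth, closed and positive, and $Q(\omega_s|_V)<c$ on $V_{\rm reg}$. Discarding the singular part of $S$ and using Lemma~\ref{lem:lin}(1), we get
\[
\int_{\tV}(S-\mu^*\omega_s)\wedge\mu^*F_{p-1}(\omega_s)\ \ge\ -\int_VF_p(\omega_s).
\]
Let $s\to0$. The right side tends to $-F_p(\al)\cdot V=0$, and hence
\begin{equation}\label{eq:deg}
(\mu^*K_X-M)\cdot\Omega\ \ge\ t_0\,\delta\,\mu^*\be\cdot\Omega .
\end{equation}

We check that $\mu^*\be\cdot\Omega>0$. For $p=1$ this is clear, since $F_0$ is a positive constant. For $p\ge2$, apply Lemma~\ref{lem:lin}(4) to $\omega_s|_V$, with $m=p$ and $q=p-1$. It gives
\[
\vep_0\chi^p\le p\tau\,F_{p-1}(\omega_s)\wedge\chi,\qquad\text{where}\quad\tau\chi^p\le\omega_s\wedge\chi^{p-1}.
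\]
By the Cauchy--Schwarz inequality, and letting $s\to0$,
\[
\vep_0\,(\be^p\cdot V)^2\le p\,(\al\cdot\be^{p-1}\cdot V)\,(\mu^*\be\cdot\Omega).
\]
The left side is positive, and $\mu^*\be\cdot\Omega\ge0$. So \eqref{eq:deg} proves that $(M-\mu^*K_X)\cdot\Omega<0$.

The class $\Omega$ is a limit of classes of closed positive forms, so it is nonnegative on pseudoeffective classes. It is pulled back from $X$, so it vanishes on every divisor of $\tV$ whose image has dimension at most $p-2$. Near the general point of any other prime divisor, $\mu$ is finite, and $K_{\tV}$ is generated by sections of $\mu_*K_{\tV}\subset\omega_V$. Therefore $M-K_{\tV}$ is the sum of an effective divisor and a divisor contracted by $\mu$. This gives $K_{\tV}\cdot\Omega\le M\cdot\Omega$. Finally, $K_{\tV}-\mu^*K_X$ is negative on $\Omega$, so it is not pseudoeffective.
\end{proof}

\subsection{The numerical criteria}

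\begin{proof}[Proof of Theorem~\ref{thm:test}]
If $\omega$ is a solution, then $\omega+t\chi$ satisfies $Q<c$ on $X$ for $t>0$, and on every proper subvariety for $t\ge0$. By \eqref{eq:F} the conditions are necessary.

(1) Suppose that there is no solution. Then $\Gamma\le0$ by Song's theorem \cite{So20}. Let $(\al,\be_t)$ be the pair with threshold zero from Section~\ref{subsec:boundary}. It has a null subvariety $V$. Otherwise Song's theorem would give a solution for this pair, and a solution forces the threshold to be positive. By Theorem~\ref{thm:neg}, $V\in\sN(X)$. Since $V$ is optimal destabilizing for $(\al,\be)$, we have $F_p(\al)\cdot V\le0$.

(2) Assume the stated inequalities. Let $t_*$ be the infimum of those $t>0$ for which $\al+t\be$ contains a K\"ahler form with $Q_\chi<\theta$. Then $t_*<\infty$, and $\al+t_*\be$ is semistable. By Theorem~\ref{thm:neg} and the hypothesis, this class has no null subvarieties.

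If $t_*>0$, then $F_n(\al+t_*\be)\cdot X>0$. Proposition~\ref{prop:poles} with $p=n$ gives a smooth K\"ahler form with $Q_\chi<\theta$ in $\al+t_*\be$. Subtracting a small multiple of $\chi$ contradicts the definition of $t_*$.

So $t_*=0$. It follows that $F_p(\al+t\be)\cdot V>0$ for all $t\ge0$ and \emph{all} proper subvarieties, while $F_n(\al+t\be)\cdot X\ge0$. By \cite[Theorem~1.3]{CLT}, these inequalities imply that the equation is solvable.
\end{proof}

\subsection{Applications of negativity}

\subsubsection{Manifolds with nef anticanonical class}

\begin{proof}[Proof of Theorem~\ref{thm:uniruled}]
Let $V\in\sN(X)$. Since $-\mu^*K_X$ is nef and $K_{\tV}-\mu^*K_X$ is not pseudoeffective, $K_{\tV}$ is not pseudoeffective. A compact K\"ahler manifold with this property is uniruled, by \cite{BDPP} in the projective case and by Ou \cite{Ou} in general. Now apply Theorems~\ref{thm:neg} and~\ref{thm:test}.
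\end{proof}

\subsubsection{Fano manifolds}

\begin{proof}[Proof of Corollary~\ref{cor:fano}]
The Fujita invariant $a(V,-K_X)$ is the least $t$ such that $K_{\tV}-t\mu^*K_X$ is pseudoeffective. So $V\in\sN(X)$ means that $a(V,-K_X)>1=a(X,-K_X)$. By Hacon--Jiang \cite[Theorem~1.1]{HJ17}, all such subvarieties lie in one proper algebraic subset of $X$.
\end{proof}

\subsubsection{Manifolds without obstructions}

\begin{proof}[Proof of Corollary~\ref{cor:always}]
By Theorem~\ref{thm:test} it suffices to show that $\sN(X)$ is empty. If $-K_X$ is nef and $X$ has no rational curve, this follows from the proof of Theorem~\ref{thm:uniruled}.

Suppose that $T_X$ is nef. Let $\mathcal Q$ be the quotient of $\mu^*T_X$ by the saturation of the image of $T_{\tV}$. It is a torsion-free quotient of a nef bundle, so $\det\mathcal Q$ is pseudoeffective. The class $K_{\tV}-\mu^*K_X$ is the sum of $\det\mathcal Q$ and an effective divisor. Hence $V\notin\sN(X)$.
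\end{proof}

\begin{rem}
Surfaces show that the hypotheses above are needed. Let $C$ be an irreducible curve with $C^2<0$ on a K\"ahler surface, and let $\be$ be a K\"ahler class. Let $\gamma$ be the positive multiple of $\be-(\be\cdot C/C^2)\,C$ with $\gamma^2=\be^2$. Then $\gamma$ is nef. For $\al=\be+\gamma$ we have $c=1$ and $F_1(\al)=\gamma$, so $\Gamma=0$ and $C$ is null for the J-equation. Thus Theorem~\ref{thm:neg} is sharp in dimension two.

The diagonal in the square of a curve of genus at least two shows that Theorem~\ref{thm:uniruled} fails without an assumption on $K_X$. A K3 surface with infinitely many $(-2)$-curves shows that Corollary~\ref{cor:fano} does not extend to Calabi--Yau manifolds. We do not claim a converse to Theorem~\ref{thm:neg} when $n\ge3$.
\end{rem}

\end{document}
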